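\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hG}{\hat{\Gamma}}
\newcommand{\hd}{\hat{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The conjugacy problem in linear time]{A linear time reduction of the conjugacy problem for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bumagin proved that a relatively hyperbolic group has solvable conjugacy problem whenever its parabolic subgroups do. We show that the problem reduces to the parabolic subgroups in deterministic linear time on a random access machine, with no restriction on these subgroups or on torsion. The same holds for the word problem, which removes the logarithmic factor from a theorem of Farb. As a consequence, conjugacy is decidable in linear time in limit groups and in fundamental groups of complete finite volume manifolds of pinched negative curvature.
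\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gr} introduced relatively hyperbolic groups as a common framework for word hyperbolic groups, free products and fundamental groups of negatively curved manifolds with cusps. The theory was developed by Farb \cite{Fa}, Bowditch \cite{Bow} and Osin \cite{Os}. We always use the term in the strong sense, which includes Farb's bounded coset penetration property. One expects an algorithmic problem in such a group to be no harder than it is in the parabolic subgroups. Bumagin \cite{Bu04} confirmed this for the solvability of the conjugacy problem. We confirm it for the running time.

As in the work of Epstein and Holt \cite{EH}, time is measured on a deterministic random access machine, the group is fixed, and $n$ is the total length of the input words. A function $f$ from the positive integers to themselves is \emph{superadditive} if $f(m+n)\ge f(m)+f(n)$.

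\begin{thm}\label{t:main}
Let $G$ be a finitely generated group hyperbolic relative to subgroups $H_1,\dots,H_r$. Suppose that in each $H_i$ the word problem is solvable in time $O(f_w(n))$ and the conjugacy problem in time $O(f_c(n))$, where $f_w$ is superadditive and $f_c$ is nondecreasing. Then, for some constant $C$, the conjugacy problem in $G$ is solvable in time
\[
O\bigl(f_w(Cn)+f_c(Cn)\bigr).
\]
In particular, it is solvable in linear time if this is so in every $H_i$.
\end{thm}

The best general bound known to us is
\[
O\bigl(n^2f_w(n)\log n+f_c(n)\bigr),
\]
due to Bumagin \cite{Bu15}. For abelian parabolic subgroups this is $O(n^3\log n)$, and Antol\'in and Ciobanu \cite{AC} obtained $O(n^3)$ in that case. When the parabolic subgroups are trivial, Theorem~\ref{t:main} is the theorem of Epstein and Holt that conjugacy in a word hyperbolic group is decidable in linear time. Related results include the bounds of Antol\'in and Sale \cite{AS} on lengths of conjugators, and the polynomial time solution of the compressed conjugacy problem for free abelian parabolic subgroups by Holt and Rees \cite{HR24}.

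The bound in Theorem~\ref{t:main} is optimal in the following sense. If $H_i$ is torsion-free, then two of its elements are conjugate in $G$ only if they are conjugate in $H_i$ \cite[Proposition 2.36]{Os}. So if all the $H_i$ are torsion-free and $f$ is superadditive with $f(2n)=O(f(n))$, then the conjugacy problem in $G$ is solvable in time $O(f(n))$ \emph{if and only if} it is solvable in time $O(f(n))$ in every $H_i$.

Theorem~\ref{t:main} follows from a statement that has no hypothesis on the parabolic subgroups.

\begin{thm}\label{t:oracle}
Let $G$ be a finitely generated group hyperbolic relative to $H_1,\dots,H_r$. There is a deterministic algorithm, with oracles for the word and conjugacy problems in the $H_i$, which decides conjugacy in $G$ and
\begin{enumerate}
\item performs $O(n)$ steps;
\item calls the word problem oracles on words of total length $O(n)$;
\item calls the conjugacy oracles $O(1)$ times, on words of length $O(n)$.
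\end{enumerate}
If the input elements are conjugate and are not conjugate into any $H_i$, then it makes no calls of the last kind and outputs a conjugator of length $O(n)$.
\end{thm}

A first obstacle is the word problem itself. Farb \cite[Theorem 3.7]{Fa} solves it in time $O(f_w(n)\log n)$. Linear time was known for some particular classes, such as geometrically finite hyperbolic groups \cite{GS,HR01}. We remove the logarithm in general.

\begin{thm}\label{t:word}
Let $G$ be as above, and suppose that the word problem in each $H_i$ is solvable in time $O(f_w(n))$, where $f_w$ is superadditive. Then the word problem in $G$ is solvable in time $O(f_w(Cn))$ for some constant $C$.
\end{thm}

In Section~\ref{s:manifolds} we apply Theorem~\ref{t:main} to the two families of examples considered in \cite{Bu04}.

\begin{thm}\label{t:appl}
The conjugacy problem is solvable in linear time in every finitely generated group that is hyperbolic relative to virtually nilpotent subgroups. This includes the fundamental groups of complete finite volume Riemannian manifolds of pinched negative curvature, and the finitely generated fully residually free groups.
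\end{thm}

The main difficulty is that parabolic elements have no normal forms at our disposal. We can only ask whether two of them are equal, and the price of the question is the length of the words involved. A long word must therefore not be examined too often. In Section~\ref{s:word} we shorten words by a form of Farb's curve shortening, using a finite list of rules as in \cite{AC}, and we show that always examining a shortest unexamined syllable has linear total cost. In Section~\ref{s:shift} we find the cyclic shifts that match two sequences whose terms have unequal prices. The argument uses approximate periodicity, a familiar tool in pattern matching with mismatches \cite{CKP}. In Section~\ref{s:conj} we attach a canonical sequence of finite sets to the axis of an element and apply this matching algorithm. The last step follows the plan of \cite{EH}, see also \cite{BuH}: pass to a bounded power that has a canonical periodic path, match strings, and test boundedly many conjugators.

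Our algorithms contain finite tables that depend on $G$, and we do not estimate the time needed to find them. Random access is used in the bookkeeping, and we do not claim the same running times on a Turing machine. The bounds (2) and (3) of Theorem~\ref{t:oracle} do not depend on the machine.

\section{Relatively hyperbolic groups}\label{s:prelim}

Let $G$ be a finitely generated group hyperbolic relative to $H_1,\dots,H_r$. These subgroups are finitely generated \cite[Proposition 2.29]{Os}. Fix a finite symmetric generating set $S$ of $G$ that contains a symmetric generating set $S_i$ of each $H_i$, and let $d$ be the corresponding word metric. Put
\[
\A=S\sqcup(H_1\setminus\{1\})\sqcup\dots\sqcup(H_r\setminus\{1\}).
\]
The letters from $H_i\setminus\{1\}$ are called \emph{parabolic of type $i$}. The letters from $S$ have no type. Let $\hG$ be the Cayley graph of $G$ with respect to $\A$, and let $\hd$ be its metric. Paths are edge paths in $\hG$, and geodesics are taken in $\hG$.

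By a \emph{coset} we mean a left coset $gH_i$ together with the index $i$. An edge \emph{lies in} this coset if its label has type $i$ and its endpoints belong to $gH_i$. We use relative hyperbolicity through the following two facts.

\begin{thm}[{\cite[Theorem 2.53]{Os}, \cite[Lemma 2.7]{Os2}}]\label{t:osin}
There are integers $\delta,L\ge1$ with the following properties.
\begin{enumerate}
\item Geodesic triangles in $\hG$ are $\delta$-slim.
\item If exactly one edge of a closed path of length $\ell$ lies in a given coset, then the endpoints of this edge are at $d$-distance at most $L\ell$.
\end{enumerate}
\end{thm}

A path, or its label, is a \emph{$K$-local geodesic} if all its subpaths of length at most $K$ are geodesic. Put $K_0=10\delta+1$. By \cite[Theorem III.H.1.13]{BH}, a $K$-local geodesic $p$ with $K\ge K_0$ satisfies
\begin{equation}\label{e:qg}
|s-t|\le 3\,\hd(p(s),p(t))+6\delta .
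\end{equation}
Hence a subpath of $p$ whose endpoints are at distance at most $(K-6\delta)/3$ is geodesic. In particular, $p$ does not repeat a vertex and has at most one edge in each coset.

\begin{defn}
A \emph{line} is a bi-infinite $K_0$-local geodesic. Two lines are \emph{parallel} if they have the same initial point and the same terminal point in $\partial\hG$. A nonempty word $w$ over $\A$ is \emph{axial} if $\cdots www\cdots$ labels a line.
\end{defn}

The next lemma is a standard consequence of \eqref{e:qg} and the stability of quasi-geodesics \cite[Chapter III.H]{BH}.

\begin{lem}\label{t:stable}
There are a constant $D$ and a function $R(\rho)$ such that any two parallel lines $p,p'$ have the following properties.
\begin{enumerate}
\item Every vertex of $p$ is within $\hd$-distance $D$ of a vertex of $p'$.
\item If $\hd(p(s),p'(s'))\le\rho$, $\hd(p(t),p'(t'))\le\rho$ and $t-s\ge R(\rho)$, then $t'>s'$.
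\end{enumerate}
Moreover, a line contained in a bounded neighbourhood of a line $p$ is parallel to $p$ or to the reverse of $p$.
\end{lem}

\section{Notation}\label{s:notation}

The words \emph{constant} and \emph{bounded}, and the symbol $O(\cdot)$, refer to quantities depending only on $G$, the $H_i$ and the chosen generators. We write $\ell(w)$ for the length of a word $w$. A word over $\A$ is stored by giving a word over $S_i$ for each of its letters of type $i$. Its \emph{size} is the length of the resulting word over $S$.

Arithmetic on integers of $O(\log n)$ bits, and access to a memory cell, take one step. The \emph{cost} of a computation is the number of its steps plus the total length of the words that it submits to the word problem oracles of the $H_i$. By superadditivity, a computation of cost at most $Cn$ runs in time $O(f_w(Cn))$ once the oracles are replaced by algorithms. Thus Theorem~\ref{t:oracle} implies Theorem~\ref{t:main}.

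We need two facts about strings whose letters can be compared in one step. First, the least period of a string, and all occurrences of one string in another, can be found in linear time \cite{KMP}. Second, let $\pi$ be a \emph{primitive} string, that is, not a proper power. Then every factor of $\cdots\pi\pi\pi\cdots$ of length at least $2\ell(\pi)$ has least period $\ell(\pi)$ \cite{FW}.

\section{The word problem}\label{s:word}

The aim of this section is the following proposition.

\begin{prop}\label{t:reduce}
Fix $K\ge K_0$. Given a word $u$ of length $n$ over $S$, one can compute each of the following at cost $O(n)$.
\begin{enumerate}
\item A $K$-local geodesic word over $\A$ of size $O(n)$ that represents $u$.
\item A word $c$ over $S$ of length $O(n)$, and a word $w$ over $\A$ of size $O(n)$ representing $c^{-1}uc$, such that $w$ is a single parabolic letter, or is axial, or belongs to a fixed finite set.
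\end{enumerate}
\end{prop}

We first show that local shortening depends only on finitely many letters and on the types of the others.

\begin{lem}\label{t:short}
There is a finite set $F$, with $S\subseteq F\subseteq\A$, for which the following holds. Let $w$ be a word over $\A$ in which no two adjacent letters have the same type. If $w$ is not a $K$-local geodesic, then there are an occurrence in $w$ of a word $s$ over $F$ and an identity $s=as'a'$ in $G$ such that:
\begin{enumerate}
\item $s'$ is a word over $F$ and $\ell(s')<\ell(s)\le K$;
\item $a$ is empty, or is a parabolic letter of $F$ of the same type as the letter preceding the occurrence;
\item $a'$ is empty, or is a parabolic letter of $F$ of the same type as the letter following the occurrence.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ consist of $S$ and the parabolic letters $h$ with $d(1,h)\le 2KL$. Take a shortest non-geodesic subpath $e_1\cdots e_m$ of a path labelled by $w$, so that $m\le K$. Let $e'_1\cdots e'_{m'}$ be a geodesic with the same endpoints. Then $m'<m$.

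No two edges of the geodesic lie in the same coset. The same is true of the $e_j$. Indeed, if $e_j$ and $e_k$ with $j<k$ lay in one coset, then $k\ge j+2$, and $e_j\cdots e_{k-1}$ would be a shorter non-geodesic subpath.

Suppose that $e_j$ and $e'_k$ lie in one coset. If $1<j<m$, then $e_1\cdots e_j$ and $e_j\cdots e_m$ are geodesic. This gives $j\le k$ and $m-j+1\le m'-k+1$, which contradicts $m'<m$. If $j=1$, then $k=1$, because the second path is geodesic. Likewise, $j=m$ forces $k=m'$.

If $e_1$ and $e'_1$ lie in one coset, remove both and let $a$ label the edge of that coset from the end of $e_1$ to the end of $e'_1$. Let $a$ be empty if these ends coincide or if nothing was removed. Define $a'$ in the same way from $e_m$ and $e'_{m'}$. Let $s$ and $s'$ be the labels of what remains of the two paths. Both paths lost the same number of edges, so $\ell(s')<\ell(s)$, and $s=as'a'$ in $G$. The resulting closed path has length at most $2K$ and has at most one edge in each coset. By Theorem~\ref{t:osin}, all its labels belong to $F$.
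\end{proof}

We now describe the algorithm. Fix a word over $S_i$ for each letter of $F$ of type $i$. The algorithm maintains a circular list of \emph{cells}. A \emph{short} cell holds a letter of $F$ and has the type of that letter, if any. A \emph{long} cell of type $i$ holds a nonempty word over $S_i$. The length of this word is the \emph{weight} of the cell, and the integer part of the binary logarithm of the weight is its \emph{level}. A long cell is either \emph{checked} or \emph{unchecked}. Initially there is one short cell for each letter of $u$.

There are two kinds of \emph{moves}.
\begin{itemize}
\item \emph{Merge.} Replace two adjacent cells of the same type by one long cell, concatenating their words.
\item \emph{Rewrite.} Suppose that a run of short cells spells $s$, and that $s=as'a'$ is one of the finitely many identities allowed by Lemma~\ref{t:short}. If $a$ is nonempty, the run must be preceded by a cell of the type of $a$ that is not in the run, and similarly for $a'$. Replace the run by short cells spelling $s'$. Append $a$, if nonempty, to the preceding cell, and prepend $a'$, if nonempty, to the following cell.
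\end{itemize}
Every cell that is formed by a merge, or that receives $a$ or $a'$, becomes an unchecked long cell.

To \emph{check} a long cell of type $i$, ask the oracle whether its word equals $1$ or one of the letters of $F$ of type $i$. If so, the check is a \emph{hit}, and we delete the cell or replace it by the corresponding short cell. If not, the check is a \emph{miss}, and we mark the cell as checked. The cost of a check is at most a constant times the weight.

The algorithm performs moves as long as one is available. When none is, it checks an unchecked cell \emph{of least level}, and then returns to the moves. It stops when there are no moves and no unchecked cells.

\begin{lem}\label{t:checks}
The sum, over all checks, of the weight of the cell being checked is $O(n)$.
\end{lem}

\begin{proof}
Each move decreases the number of cells, and checks do not increase it. So there are at most $n$ moves. A move increases the total weight of the long cells by a bounded amount, and a hit decreases it by the weight of the cell hit. Therefore the hits have total weight $O(n)$, and so do the long cells in the final list.

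Call a miss \emph{wasted} if the cell is later altered by a move. The other misses correspond to distinct cells of the final list. It remains to bound the wasted misses. We claim that for every $j$,
\begin{equation}\label{e:waste}
\#\{\text{wasted misses of level }j\}\le 2\,\#\{\text{hits of level at least }j\}.
\end{equation}

Call a long cell \emph{heavy} if its level is at least $j$. The checks of heavy cells divide the computation into intervals of time. Before the first such check, no heavy cell is in the checked state. At the moment when a heavy cell is checked, no move is available and every unchecked cell is heavy. If the check is a miss, the next operation, if there is one, is again the check of a heavy cell.

Suppose that the check is a hit. Call the other heavy cells present at this moment \emph{walls}. They divide the list into gaps, possibly empty, and the hit occurred in one gap $J$. Until the next check of a heavy cell, walls remain heavy and keep their types. They can only absorb material or merge with each other. Whether a move is available depends only on the contents of one gap and the types of the walls that bound it. In a gap other than $J$ there was no available move and no unchecked cell, so nothing happens there during the whole interval. Thus at most two walls are altered, namely those that bound $J$. Every checked heavy cell in this interval is a wall. This proves \eqref{e:waste}.

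By \eqref{e:waste}, the total weight of the wasted misses is at most
\[
\sum_{\text{hits}}\ \sum_{j=0}^{\text{level of the hit}}2\cdot2^{j+1}
\ \le\ 8\sum_{\text{hits}}(\text{weight of the hit})=O(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:reduce}]
Store the circular list and the words in its cells as doubly linked lists, so that a move takes $O(1)$ steps. After a move or a hit, new moves can appear only within bounded distance of the change, so the available moves can be maintained in $O(1)$ steps per operation. Keep one list of unchecked cells for each level. Finding the least nonempty level $j$ takes $O(j+1)$ steps, which is absorbed by the cost of the check that follows. By Lemma~\ref{t:checks}, the total cost is $O(n)$.

At the end, every long cell represents a parabolic letter outside $F$. So the list spells a cyclic word $w$ over $\A$ of size $O(n)$, whose letters from $F$ are exactly its short cells.

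For (1), insert between the two ends of $u$ an extra cell that takes part in no operation. The word read from this cell always represents $u$. At the end it is a $K$-local geodesic, by Lemma~\ref{t:short}.

For (2), use no extra cell. The words over $F$ of length at most $K$ form the finite set in the statement. Suppose that $w$ is not one of these and is not a single parabolic letter. Then $\ell(w)\ge2$, and either $\ell(w)>K$ or $w$ has a long cell. In both cases, any subword of $\cdots www\cdots$ over $F$ of length at most $K$ is shorter than $w$. It is therefore spelled by a run that leaves out at least one cell. No move is available, so Lemma~\ref{t:short} shows that $w$ is axial.

To find $c$, keep a base point, which lies between two cells or between two generators inside a long cell. Merges do not disturb it. If a rewrite or a hit is about to replace a portion of the list with the base point in its interior, first slide the base point to the end of that portion and record the word passed over. Do the same at the end if the base point is inside a cell. The product of the recorded words is the required $c$. Each rewrite contributes $O(1)$ letters and each hit contributes at most its weight, so $\ell(c)=O(n)$.
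\end{proof}

\begin{corol}\label{t:dist}
The word problem in $G$ can be solved at cost $O(n)$. For every fixed $\rho$, given a word $u$ of length $n$ with $\hd(1,u)\le\rho$, one can compute $\hd(1,u)$ at cost $O(n)$.
\end{corol}

\begin{proof}
By \eqref{e:qg}, the output of Proposition~\ref{t:reduce}(1) is empty if and only if $u=1$. If $K\ge3\rho+6\delta$ and $\hd(1,u)\le\rho$, the output is geodesic.
\end{proof}

This proves Theorem~\ref{t:word}.

\section{Cyclic shifts of weighted sequences}\label{s:shift}

The usual string matching algorithms make a linear number of comparisons, but they may use one expensive letter in many of them. The following proposition avoids this. It does not involve groups.

\begin{prop}\label{t:shift}
Let $x_t$ and $y_t$, for $t\in\Z/N$, be objects with positive integer weights of total $\Omega$. Let $\approx$ be an equivalence relation that can be tested on any two of the objects at a cost bounded by a constant times the sum of their weights. Then the set
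\[
\Sigma=\{s\in\Z: y_{t+s}\approx x_t\text{ for all }t\}
\]
can be found at cost $O(\Omega)$. It is empty or has the form $s_0+q\Z$ with $q\mid N$.
\end{prop}

\begin{proof}
Round the weights up to powers of two. We maintain a divisor $q$ of $N$ and an integer $s_0$ with $\Sigma\subseteq s_0+q\Z$, starting from $q=1$ and $s_0=0$. Put $m=N/q$. For a residue $c$ modulo $q$, the \emph{column} of $c$ consists of the $2m$ entries
\[
\xi_a=x_{c+aq},\qquad \eta_a=y_{c+s_0+aq}\qquad(a\in\Z/m).
\]
If $s_0+qs'\in\Sigma$, then $\eta_{a+s'}\approx\xi_a$ for all $a$. A column is marked \emph{finished} when all its entries are known to be equivalent. If $s_0+q\Z$ is replaced by a smaller progression, every new column is contained in an old one, and it inherits the mark. Once all columns are finished, $\Sigma=s_0+q\Z$.

\smallskip
\emph{A round.} Take the column of the first $x_t$ that is not in a finished column. Sort its entries by increasing weight, and call the first one the \emph{pivot}. To \emph{reveal} an entry is to compare it with the pivot and give it the bit $1$ if they are equivalent, and $0$ otherwise. This costs at most a constant times the weight of the entry.

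The round proceeds in stages with budgets $U=m,2m,4m,\dots$. At a stage with budget $U$, reveal the entries not yet revealed in the longest initial segment of the sorted list that has total weight at most $U$. Let $h$ be the number of entries of the column that remain unrevealed. Then test the following condition.
\begin{itemize}
\item[$(*)$] There is a primitive binary string $\pi_0\cdots\pi_{p-1}$, with $p\ge2$, $p\mid m$ and $m/p>2h$, such that every revealed $\xi_a$ has the bit $\pi_{a\bmod p}$.
\end{itemize}
This test takes $O(m)$ steps. Indeed, suppose that $(*)$ holds. If some $\xi_a$ is unrevealed, the longest cyclic run of revealed $\xi_a$ has length at least $m/h-1>2p-1$. If all are revealed, use the run that goes twice around the cycle. In either case $p$ is the least period of the bits of the run, and the run determines $\pi$. So there is only one candidate, and it can be verified directly.

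The round ends at the first stage at which $(*)$ holds or $h=0$.

Suppose that $(*)$ holds. For each residue $e$ modulo $p$, let $\pi'_e$ be the majority bit among the revealed $\eta_a$ with $a\equiv e$, breaking ties arbitrarily. Let $s_0+qs'\in\Sigma$. Among the $m/p$ indices $a\equiv e\pmod p$, at most $h$ have $\xi_a$ or $\eta_{a+s'}$ unrevealed. For the others, which are more than half, $\eta_{a+s'}$ has the bit $\pi_e$. Hence $\pi'_{e+s'}=\pi_e$ for all $e$. Since $\pi$ is primitive, at most one residue $s'$ modulo $p$ has this property, and string matching finds it in $O(m)$ steps. If there is none, $\Sigma$ is empty. Otherwise replace $(q,s_0)$ by $(pq,s_0+qs')$. We call such a round \emph{refining}.

Suppose that $h=0$ and $(*)$ fails. Then all the $\xi_a$ have the same bit. If all $2m$ bits are $1$, mark the column finished. Otherwise both bits occur in the column, since the pivot has the bit $1$. Then some $\eta_a$ has a different bit from all the $\xi_a$, and $\Sigma$ is empty.

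\smallskip
\emph{The cost.} Sorting a column by buckets takes $O(m+\log\omega)$ steps, where $\omega$ is its largest weight. The rest of a round costs $O(U)$, where $U$ is its last budget, because each stage takes $O(m)$ steps apart from revealing entries. The searches for an unfinished $x_t$ take $O(N)$ steps in all.

In every round, $U$ is at most twice the weight of the column. The columns finished in different rounds are disjoint, and at most one round finds that $\Sigma$ is empty. So the rounds that are not refining cost $O(\Omega)$ in total.

A refining round replaces $m$ by $m'=m/p\le m/2$. There are at most $\log_2N$ such rounds, so their sorting costs $O(N+\log^2\Omega)=O(\Omega)$ in total. Let $\omega_1\ge\omega_2\ge\dots\ge\omega_{2N}$ be the weights of all the objects. We claim that the last budget of a refining round satisfies
\begin{equation}\label{e:budget}
U\le m+2\sum_{m'/2\,\le\, i\,\le\, 2m}\omega_i .
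\end{equation}
This is clear if $U=m$. Otherwise, consider the previous stage, at which $h\ge1$ entries were unrevealed. The final string $\pi$ agreed with the bits known at that stage, and yet $(*)$ failed. Hence $m'\le2h$. The lightest $2m-h+1$ entries did not fit into the budget $U/2$. The $i$th heaviest entry of the column has weight at most $\omega_i$, so $U/2<\omega_h+\dots+\omega_{2m}$. This proves \eqref{e:budget}.

Since $m$ is at least halved in every refining round, a given index $i$ satisfies $m'/2\le i\le 2m$ in at most four of them. Summing \eqref{e:budget} over these rounds gives $O(\Omega)$.
\end{proof}

\section{The conjugacy problem}\label{s:conj}

Conjugate axial words need not be cyclic shifts of each other. We replace them by sequences of finite subsets of $G$ that depend only on the endpoints of their lines.

\subsection{Parallel lines}

The following is a bi-infinite form of the bounded coset penetration property, compare \cite[Theorem 3.23]{Os}. Note that the conclusion concerns $d$ and not $\hd$.

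\begin{lem}\label{t:close}
There is a constant $\eps$ such that, for any parallel lines $p$ and $p'$, every vertex of $p$ is within $d$-distance $\eps$ of a vertex of $p'$.
\end{lem}

\begin{proof}
Consider the vertex $z=p(0)$. Let $\gamma$ be a shortest path from $z$ to a vertex $z'$ of $p'$. Its length is at most $D$. If the last edge of $\gamma$ lies in a coset that contains both an edge $e$ of $p$ and an edge $e'$ of $p'$, redirect that last edge within the coset as follows. If $e$ comes after $z$, let it end at the initial vertex of $e'$. Otherwise let it end at the terminal vertex of $e'$. Then $\gamma$ is still a shortest path to $p'$. Parametrize $p'$ so that $z'=p'(0)$.

By \eqref{e:qg}, there is a constant $T\ge R(D)$ with $\hd(z,p(\pm T))>2D+1$. Join $p(\pm T)$ to vertices $p'(t_\pm)$ by paths $\gamma_\pm$ of length at most $D$. By Lemma~\ref{t:stable} we have $t_-<0<t_+$, and by \eqref{e:qg} the numbers $t_\pm$ are bounded. We obtain two closed paths $Q_-$ and $Q_+$ of bounded length. Here $Q_\pm$ is made of $\gamma$, $\gamma_\pm$, the part of $p$ between $0$ and $\pm T$, and the part of $p'$ between $0$ and $t_\pm$.

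Suppose that an edge of $\gamma$ lies in a coset $P$. No other edge of $\gamma$ does. The paths $\gamma_\pm$ miss $P$, because $P$ is within distance $D+1$ of $z$. Each of $p$ and $p'$ has at most one edge in $P$. If both have one, then our edge is the last edge of $\gamma$, since $\gamma$ is shortest. In that case the edges of $p$ and $p'$ in $P$ are on the same side of $\gamma$, by the choice above. So in every case our edge is the only edge in $P$ of one of $Q_-$ and $Q_+$. By Theorem~\ref{t:osin}, its endpoints are at bounded $d$-distance. The remaining edges of $\gamma$ are labelled by $S$, and the lemma follows.
\end{proof}

\subsection{Windows}

\begin{prop}\label{t:windows}
There is a constant $B$ with the following property. To every axial word $w$ of size $n$, representing an element $u$, one can assign a positive integer $N=O(n)$ and sets $W_t\subseteq G$, for $t\in\Z$, such that:
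\begin{enumerate}
\item $|W_t|\le B$, $\ W_t\cap W_{t+1}\neq\emptyset$ and $W_{t+N}=uW_t$ for all $t$.
\item If $N'$ and $W'_t$ are assigned to an axial word representing $huh^{-1}$, then $N'=N$, and there is $s\in\Z$ with $hW_t=W'_{t+s}$ for all $t$.
\item At cost $O(n)$ one can compute, for $0\le t<N$, a list of the points of $W_t$, the coincidences between these points and those of $W_{t+1}$, and positive integer weights $\omega_t$ with sum $O(n)$. For $y,z\in W_t$, a word over $S$ for $y^{-1}z$ can then be written at cost $O(\omega_t)$, and a word for $y$ at cost $O(n)$.
\end{enumerate}
\end{prop}

We call the sets $W_t$ the \emph{windows} of $w$.

\begin{proof}
\emph{Heights.} For a line $p$, let $V=V(p)$ be the set of all vertices of all lines parallel to $p$. For $z\in V$ put $\tau(z)=j$ if $z=p(j)$. If $z$ is not on $p$, let $\tau(z)$ be the least $j$ with $d(z,p(j))\le\eps$. This exists by Lemma~\ref{t:close} and \eqref{e:qg}. Every fibre of $\tau$ has between $1$ and $\beta$ points, where $\beta$ is the cardinality of a $d$-ball of radius $\eps$. Define an increasing function $\nu\colon\Z\to\Z$ by
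\[
\nu(0)=0,\qquad \nu(j+1)-\nu(j)=|\tau^{-1}(j)|.
\]
Put $R_0=R(2\eps)+2\eps$, and define the \emph{height} of $z\in V$ by
\begin{equation}\label{e:height}
b_p(z)=\nu(\tau(z))-\#\{y\in V:\tau(y)<\tau(z),\ \hd(y,z)\le R_0\}.
\end{equation}
By \eqref{e:qg}, the subtracted term is at most a constant $C_1$. The construction is equivariant: $V(hp)=hV(p)$ and $b_{hp}(hz)=b_p(z)$.

We claim that replacing $p$ by a parallel line changes $b_p$ only by an additive constant. It does not change $V$. Put
\[
V_{<z}=\{y\in V:\tau(y)<\tau(z),\ \hd(y,z)>R_0\}.
\]
If $\hd(y,z)>R_0$, then $|\tau(y)-\tau(z)|\ge R(2\eps)$. By Lemma~\ref{t:stable}(2) with $\rho=2\eps$, the sign of $\tau(y)-\tau(z)$ is then the same for all parallel lines. So $V_{<z}$ does not depend on the choice of line. For all sufficiently negative $j$, the set $V_{<z}$ contains every $y$ with $\tau(y)<j$, and it has exactly $b_p(z)-\nu(j)$ further points. Hence
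\[
b_p(z)-b_p(z')=|V_{<z}\setminus V_{<z'}|-|V_{<z'}\setminus V_{<z}|,
\]
which proves the claim.

\smallskip
\emph{The windows.} Let $p$ be the line labelled by $\cdots www\cdots$, with $p(0)=1$ and $p(j+k)=up(j)$, where $k=\ell(w)$. Write $b=b_p$ and $N=\nu(k)\le\beta n$. Then $\tau(uz)=\tau(z)+k$ and $b(uz)=b(z)+N$. Put $J=\beta+C_1$ and
\[
W_t=\{z\in V: t\le b(z)\le t+J\}.
\]
We have $b(p(j+1))-b(p(j))\le J$, and $b(p(j))\to\pm\infty$ as $j\to\pm\infty$. So every set of $J$ consecutive integers contains a value of $b$, and $W_t\cap W_{t+1}\ne\emptyset$. If $z\in W_t$, then $\tau(z)$ belongs to the interval
\[
I_t=\{j: t\le\nu(j)\le t+J+C_1\},
\]
which has at most $J+C_1+1$ elements. This gives (1), with $B=\beta(J+C_1+1)$.

Let $p'$ be the line of an axial word representing $v=huh^{-1}$. The lines $hp$ and $p'$ pass through $v^jh$ and $v^j$, respectively, in the order of increasing $j$. These points are at a distance independent of $j$, so the lines are parallel. Therefore $V(p')=hV(p)$, and $b_{p'}(hz)=b(z)+s$ for some constant $s$. This gives $hW_t=W'_{t+s}$, and also $N'=b_{p'}(vhz)-b_{p'}(hz)=b(uz)-b(z)=N$. This proves (2).

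\smallskip
\emph{The computation.} A \emph{name} is a pair $(j,a)$ with $j\in\Z$ and $d(1,a)\le\eps$. It denotes the point $p(j)a$. Fix a large constant $\rho$. By Corollary~\ref{t:dist}, we can tabulate the $\hd$-distances between the points named $(j,a)$ and $(j',a')$ for $0\le j<k$ and $|j-j'|\le\rho$. Each letter of $w$ is used boundedly many times, so the cost is $O(n)$. By periodicity the table covers all $j$. If $\rho$ is large enough, then by \eqref{e:qg} it covers all pairs of names at $\hd$-distance at most $\max(K_0,R_0,\eps)$. In particular it tells us which names denote the same point.

By Lemmas~\ref{t:stable} and~\ref{t:close}, $V$ is the set of vertices of those lines all of whose vertices have names. Form a directed graph whose nodes are the sequences of $K_0+1$ names denoting the consecutive vertices of a geodesic. There is an arc from a node to each node obtained from it by deleting the first name and appending a new one. A point is in $V$ if and only if it is named in a node that lies on a bi-infinite directed walk.

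Shifting all the $j$ by multiples of $k$ is a free action on this graph. The quotient has $O(k)$ nodes and bounded degree, and it can be built from the table. A node lies on a bi-infinite walk if and only if its image does. These images are the nodes that survive the repeated deletion of nodes with no incoming or no outgoing arc. Thus $V$ is found in $O(k)$ steps.

Give each $z\in V$ its name with $j=\tau(z)$. Now $\nu$, the heights \eqref{e:height}, the windows and their coincidences can be computed over one period in $O(k)$ further steps. Let $\omega_t$ be the total size of the labels of the edges from $p(j)$ to $p(j+1)$ for $j\in I_t$. Every $j$ lies in exactly $J+C_1+1$ of the intervals $I_t$, and $I_{t+N}=I_t+k$. So $\omega_0+\dots+\omega_{N-1}=(J+C_1+1)n$. The words required in (3) are read off from $p$.
\end{proof}

\subsection{Conjugacy of axial words}

A finite subset of $G$ may have a nontrivial stabilizer, so a matching of the windows need not come from a conjugator. However, a matching lets us encode both words over a common alphabet whose letters can be compared in one step.

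\begin{prop}\label{t:axial}
Given two axial words of total size $n$, representing $u$ and $v$, one can decide at cost $O(n)$ whether $u$ and $v$ are conjugate. If they are, one can find a conjugator of length $O(n)$ at the same cost.
\end{prop}

\begin{proof}
Compute the windows $W_t$ of the first word and $W'_t$ of the second. If $N\neq N'$, the elements are not conjugate. Assume that $N=N'$.

\smallskip
\emph{Matching the windows.} Call two windows equivalent if one is a left translate of the other. The classes of $W_t$ and $W'_t$ depend only on $t$ modulo $N$. To compare windows $W$ and $W'$, fix $y\in W$ and test, for each $y'\in W'$, whether $y^{-1}W=y'^{-1}W'$. This takes boundedly many instances of the word problem in $G$. By Corollary~\ref{t:dist}, the cost is at most a constant times the sum of the two weights. The test finds all the translations that take $W$ to $W'$, and there are at most $B$ of them.

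Apply Proposition~\ref{t:shift} to the two sequences of windows. If $\Sigma$ is empty, then $u$ and $v$ are not conjugate, by Proposition~\ref{t:windows}(2). Otherwise, shift the indices of the $W'_t$ by less than $N$ so that $\Sigma=q\Z$, where $q\mid N$. Then $W_t$ and $W'_{t'}$ are equivalent whenever $t\equiv t'\pmod q$. Moreover,
\begin{equation}\label{e:h}
huh^{-1}=v\quad\Longrightarrow\quad hW_t=W'_{t+s}\ \text{ for some }s\in q\Z\text{ and all }t.
\end{equation}

\smallskip
\emph{Frames.} For each residue $c$ modulo $q$, let $Y_c$ be a window of least weight among the $W_t$ with $0\le t<N$ and $t\equiv c$. Number its points $y_{c,1},y_{c,2},\dots$. A \emph{frame of $u$ at time $t$} is an element $g\in G$ with $gY_c=W_t$, where $c\equiv t$. We store it as the bijection $Y_c\to W_t$ that it induces. There are between $1$ and $B$ frames at each time, and those at time $t+N$ are obtained from those at time $t$ by left multiplication by $u$. Define frames of $v$ in the same way, using $W'_t$ and the \emph{same} sets $Y_c$. The weight of $Y_c$ is at most $\omega_t$ for every $t\equiv c$. Hence all frames of $u$ and $v$ at the times $0\le t<N$ can be found at cost $O(n)$.

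For frames $g$ and $g^+$ at times $t$ and $t+1$, define the \emph{label} of the pair to be
\[
\{(\alpha,\alpha'): g\,y_{c,\alpha}=g^+y_{c+1,\alpha'}\}\subseteq\{1,\dots,B\}^2,\qquad c\equiv t.
\]
It is computed in $O(1)$ steps from the coincidences between consecutive windows. It is nonempty, so together with $c$ it determines $g^{-1}g^+$. Fix a linear order on the subsets of $\{1,\dots,B\}^2$. The \emph{successor} of $g$ is the unique frame $g^+$ at time $t+1$ for which the label is least.

Put $M=B!$. A \emph{track of $u$} is a sequence $(g_t)_{t\in\Z}$, where $g_t$ is a frame at time $t$, such that $g_{t+1}$ is the successor of $g_t$ and $g_{t+MN}=u^Mg_t$ for all $t$. Taking $N$ successors and then multiplying by $u^{-1}$ maps the set of frames at time $0$ to itself. Tracks correspond to the periodic points of this map. So there are between $1$ and $B$ tracks. The \emph{code} of a track is the sequence
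\[
\lambda_t=\bigl(t\bmod q,\ \text{the label of }(g_t,g_{t+1})\bigr).
\]
It has period $MN$, and $\lambda_t$ determines $g_t^{-1}g_{t+1}$. The same definitions apply to $v$. All tracks and codes of $u$ and $v$ can be listed over one period in $O(n)$ steps.

\smallskip
\emph{Candidate conjugators.} Fix one track $(g_t)$ of $u$, with code $\lambda$. Compute the least period $e$ of $\lambda$. It divides $MN$ and is a multiple of $q$. Put $z=g_eg_0^{-1}$. Since the code determines consecutive quotients,
\[
g_{t+e}=zg_t,\qquad\text{and hence}\qquad zW_t=W_{t+e},
\]
for all $t$. For each track $(g'_t)$ of $v$, with code $\lambda'$, use string matching to look for $s_0\in[0,e)$ with $\lambda'_{t+s_0}=\lambda_t$ for all $t$. There is at most one. If it exists, put $h_0=g'_{s_0}g_0^{-1}$, so that $g'_{t+s_0}=h_0g_t$ for all $t$. Declare the elements $h_0z^j$ with $0\le j<B$ to be \emph{candidates}. There are at most $B^2$ candidates in all. By Proposition~\ref{t:windows}(1) and (3), each can be written as a word of length $O(n)$ at cost $O(n)$.

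We claim that if $u$ and $v$ are conjugate, then some candidate conjugates $u$ to $v$. Let $huh^{-1}=v$, and take $s$ from \eqref{e:h}. Left multiplication by $h$ takes the frames of $u$ at time $t$ bijectively to the frames of $v$ at time $t+s$. It preserves labels, and hence successors. So $g'_{t+s}=hg_t$ defines a track of $v$, whose code satisfies $\lambda'_{t+s}=\lambda_t$. For this track $s_0$ exists, and $s=s_0+je$ for some $j\in\Z$. Then
\[
hg_0=g'_{s_0+je}=h_0g_{je}=h_0z^jg_0,
\]
so $h=h_0z^j$. Every element $z^iuz^{-i}$ takes $W_0$ to $W_N$, and at most $B$ elements of $G$ do this. Therefore the orbit of $u$ under conjugation by $\langle z\rangle$ has at most $B$ elements. It follows that $z^juz^{-j}=z^iuz^{-i}$ for some $0\le i<B$, and the candidate $h_0z^i$ conjugates $u$ to $v$.

It remains to test each candidate, which costs $O(n)$ by Corollary~\ref{t:dist}.
\end{proof}

\subsection{Conjugacy of parabolic elements}

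The next lemma goes back to \cite[Section 5.4]{Bu04}. We include a short proof.

\begin{lem}\label{t:parabolic}
There are finite sets $E_i\subseteq H_i$ with the following property. Let $u\in H_i$ and $v\in H_j$ be nontrivial, and let $gug^{-1}=v$, where $i\ne j$ or $g\notin H_i$. Then $u$ is conjugate in $H_i$ to an element of $E_i$, and $v$ is conjugate in $H_j$ to an element of $E_j$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $v$. The cosets $H_j$ and $gH_i$, with their indices, are distinct, and $v$ preserves both. Let $\gamma$ be a shortest path from $H_j$ to $gH_i$, running from $a$ to $a'$. Then $v\gamma$ is another such path, and neither has an edge in $H_j$. The vertices $a$ and $va$ are joined by an edge $e$ in $H_j$ with label $a^{-1}va$. The vertices $a'$ and $va'$ are joined by an edge $e'$ in $gH_i$. By hyperbolicity there is an integer $\kappa$, depending only on $\delta$, with $\hd(\gamma(t),v\gamma(t))\le\kappa$ for all $t$.

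If $\gamma$ has length at most $\kappa+1$, consider the closed path formed by $e$, $v\gamma$, $e'$ and $\gamma$. Otherwise, cut $\gamma$ and $v\gamma$ at time $\kappa+1$, and join the two cut points by a path of length at most $\kappa$. This path misses $H_j$, since the cut points are at distance $\kappa+1$ from $H_j$. In both cases we obtain a closed path of length at most $3\kappa+4$ whose only edge in $H_j$ is $e$. By Theorem~\ref{t:osin}, $d(1,a^{-1}va)\le L(3\kappa+4)$. So we may take $E_j=\{h\in H_j: d(1,h)\le L(3\kappa+4)\}$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:oracle} and~\ref{t:main}}

Call a word over $\A$ \emph{standard} if it is a single parabolic letter or is axial. Let $\mathcal E$ be the finite set in Proposition~\ref{t:reduce}(2), for $K=K_0$. The algorithm contains two finite tables. The first lists, for each word in $\mathcal E$ that is conjugate to a standard word, one such standard word and a conjugator. The second lists which pairs of elements from $\mathcal E\cup E_1\cup\dots\cup E_r$ are conjugate in $G$, again with conjugators.

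Apply Proposition~\ref{t:reduce}(2), and then the first table, to both input words. At cost $O(n)$ we replace them by conjugates $u$ and $v$ of size $O(n)$, and we know conjugators of length $O(n)$. Each of $u$ and $v$ is now either standard, or an element of $\mathcal E$ with no standard conjugate. There are four cases.

\begin{enumerate}
\item \emph{One of the words is not standard.} If the other is standard, they are not conjugate. If not, the second table gives the answer.
\item \emph{One is axial and the other is a parabolic letter.} The first generates a subgroup with unbounded orbits in $\hG$, by \eqref{e:qg}, and the second does not. So they are not conjugate.
\item \emph{Both are axial.} Apply Proposition~\ref{t:axial}.
\item \emph{Both are parabolic letters}, given by words of length $O(n)$ over $S_i$ and $S_j$. By Lemma~\ref{t:parabolic}, they are conjugate in $G$ if and only if one of the following holds. Either $i=j$ and they are conjugate in $H_i$, or there are elements $u_0\in E_i$ and $v_0\in E_j$, conjugate in $G$, such that $u$ is conjugate to $u_0$ in $H_i$ and $v$ is conjugate to $v_0$ in $H_j$. This is decided by the second table and at most $1+|E_i|+|E_j|$ calls to the conjugacy oracles.
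\end{enumerate}

The total cost is $O(n)$. Conjugacy oracles are used only in the last case, and in the other cases a positive answer comes with a conjugator of length $O(n)$. This proves Theorem~\ref{t:oracle}, and Theorem~\ref{t:main} follows as explained in Section~\ref{s:notation}. \qed

\section{Fundamental groups of negatively curved manifolds}\label{s:manifolds}

The fundamental group of a complete finite volume manifold of pinched negative curvature is hyperbolic relative to its cusp subgroups, which are finitely generated and virtually nilpotent \cite{Bow95,Bow,Fa}. A finitely generated fully residually free group is hyperbolic relative to finitely generated abelian subgroups \cite{Al,Da}. So Theorem~\ref{t:appl} follows from Theorem~\ref{t:main} and the lemma below. Its proof is the usual induction along a central series; compare \cite{MMNV} for the nilpotent case.

\begin{lem}
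In a fixed finitely generated virtually nilpotent group $H$, the word and conjugacy problems are solvable in time $O(n)$.
\end{lem}

\begin{proof}
Let $P$ be a torsion-free nilpotent normal subgroup of finite index. Let $P=P_1>\dots>P_{c+1}=1$ be its upper central series, numbered from the top. The $P_i$ are normal in $H$, and the factors are free abelian. Store an element of $H$ as a vector of Mal'cev coordinates adapted to this series, together with one of finitely many coset representatives of $P$. Products, integer powers and fixed automorphisms of $P$ are given by polynomials in the coordinates \cite{Ha}. The coordinates of a word of length at most $n$ are bounded by a polynomial in $n$, so they have $O(\log n)$ bits. We can therefore evaluate the input words $u$ and $v$ letter by letter in $O(n)$ steps. This solves the word problem.

Conjugating $u$ by each coset representative in turn, we reduce to deciding whether $gug^{-1}=v$ for some $g\in P$. It is necessary that $vu^{-1}\in P_1$. Suppose inductively that $vu^{-1}\in P_i$ and that we know a bounded number of generators of
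\[
Z_i=\{g\in P: gug^{-1}u^{-1}\in P_i\}.
\]
Every solution lies in $Z_i$. Since $P_i/P_{i+1}$ is central in $P/P_{i+1}$, the formula $\psi(g)=gug^{-1}u^{-1}P_{i+1}$ defines a homomorphism $Z_i\to P_i/P_{i+1}$, with kernel $Z_{i+1}$. The equation $\psi(g)=vu^{-1}P_{i+1}$ is a linear system over $\Z$ with boundedly many equations and unknowns. If it has no solution, the answer is negative. If $g$ is a solution, replace $v$ by $g^{-1}vg$, so that $vu^{-1}\in P_{i+1}$.

The group $Z_{i+1}$ is generated by lifts of a basis of the lattice of solutions of the homogeneous system, together with the simple commutators of weights $2,\dots,c$ in the generators of $Z_i$. This completes the inductive step. There are $c$ steps, all integers that arise have $O(\log n)$ bits, and each step takes time polynomial in $\log n$.
\end{proof}

\end{document}
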